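\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cI{\mathcal I}
\def\cM{\mathcal M}
\def\E{\textnormal{E}}
\def\GW{\textnormal{GW}}
\def\Aut{\textnormal{Aut}}
\def\id{\textnormal{id}}
\def\tr{\textnormal{tr}}
\def\wgt{\textnormal{wt}}
\def\e{\textnormal{e}}
\def\one{\mathbf 1}
\def\ov#1{\overline{#1}}
\def\wh#1{\widehat{#1}}
\def\wt#1{\widetilde{#1}}
\def\lr#1{\langle#1\rangle}

\begin{document}

\title{Large-Degree Asymptotics for\\ Counts of Real Space Curves in All Genera}
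\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For every genus~$g$, we determine the large-degree asymptotics of the signed count of real
genus~$g$ degree~$d$ curves in~$\P^3$ through $d$~conjugate pairs of points.
This count vanishes if $d-g$ is even.
We show that it is nonzero for all large~$d$ of the other parity and that,
up to an explicit power of~$d$, it grows as the square root of the number of
complex rational curves.
In positive genera, non-vanishing had been known only in some degrees $d\le8$.
We also obtain closed formulas for the genus~1 and~2 counts in all degrees.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

The growth of the number of {\it complex} plane curves of a fixed genus through generic points
is now understood precisely.
Its form was predicted by Di~Francesco and Itzykson~\cite{DI} and established
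by Tian and Wei~\cite{TW} in genera~0 and~1 and by Guo, Tian, and Xu~\cite{GTX} in higher genera.
Much less is known about {\it real} curves.
Only their signed counts are independent of the position of the points,
and such a count forces real curves to exist only to the extent that the signs do not cancel.
Welschinger's counts of rational curves are known to be large for many surfaces~\cite{IKS}
and for~$\P^3$ with real point constraints~\cite{Wel,BM}.
With conjugate pairs of points in~$\P^3$, they are nonzero in all odd degrees~\cite{RealEnum}.
Signed counts of real space curves of positive genus were defined in~\cite{GZ1,NZ}
and computed in~\cite{NZ} for genera $g\le5$ and degrees $d\le8$.
As far as we know, it has remained open for each $g\ge1$ whether these counts are nonzero
in infinitely many degrees.
We answer this question by finding their asymptotics in every genus.

Let $\tau$ be the standard conjugation on~$\P^3$.
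A curve is \textsf{real} if it is preserved by~$\tau$.
We write $\GW_{g,d}$ for the real genus~$g$ degree~$d$ Gromov-Witten invariant of~$(\P^3,\tau)$
with $d$~conjugate pairs of point constraints, as constructed by Georgieva and Zinger~\cite{GZ1}.
Our sign conventions are those of~\cite{GZ3,NZ}, so that $\GW_{0,1}=1$.
Define the numbers~$\E_{g,d}$ by
\begin{equation}\label{GWvsE_e}
\sum_{g\ge0}\GW_{g,d}\,s^g
=\sum_{g\ge0}\E_{g,d}\,s^g\bigg(\frac{\sinh(s/2)}{s/2}\bigg)^{g-1+2d}.
\end{equation}
By Niu and Zinger \cite[Theorem~1.1]{NZ}, $\E_{g,d}$ is a signed count of the embedded real
genus~$g$ degree~$d$ $J$-holomorphic curves through $d$~generic conjugate pairs of points,
for a generic compatible almost complex structure~$J$ with $\tau^*J=-J$.
By \cite[Theorem~1.6]{GZ3}, $\GW_{g,d}$ and~$\E_{g,d}$ vanish if $d-g$ is even.

Let $N_d$ (resp.~$N_d'$) be the number of complex rational degree~$d$ curves in~$\P^3$ through
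$2d$~generic points (resp.~$2d-1$ generic points and two generic lines). Set
\begin{gather*}
A=\sum_{d\ge1}\frac{N_d\,x^d}{(2d)!}=\frac{x}{2}+\frac{x^3}{6!}+\frac{4x^4}{8!}+\ldots,\qquad
B=\sum_{d\ge1}\frac{N_d'\,x^d}{(2d-1)!}=x+\frac{x^2}{3!}+\frac{5x^3}{5!}+\ldots,\\
\theta=x\frac{\textnormal{d}}{\textnormal{d}x},\qquad
b=\theta^2A,\qquad w=2-b,\qquad v=4+B,\qquad G=4b-2\theta A-b^2.
\end{gather*}
Let $a_0=-1$ and
$$a_h=\frac{1}{(3h-1)!}\int_{\ov\cM_{h,3h+1}}\!\!\psi_3^2\ldots\psi_{3h+1}^2
\qquad\hbox{for}~h\ge1.$$
These numbers satisfy the Painlev\'e~I recursion
$a_h=\frac{25(h-1)^2-1}{12}a_{h-1}+\frac12\sum_{j=1}^{h-1}a_ja_{h-j}$; see~\cite{IZ}.
In particular, $a_h>0$ for all $h\ge1$.

\begin{thm}\label{main_thm}
The series $A$ and $B$ have the same radius of convergence $x_0\in(0,4]$,
and $v$ and~$G$ converge at~$x_0$ to positive numbers~$v_0$ and~$G_0$.
For every $g\ge0$,
$$\E_{g,d}=c_g\,d!\,\big(4/x_0\big)^{d/2}\,d^{\nu_g}\big(1+O(d^{-1/2})\big)
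\qquad\hbox{as}~d\longrightarrow\infty~\hbox{with}~d-g\not\in2\Z,$$
where $c_g\neq0$ and $\nu_g$ are as follows, with $\beta=8(v_0+G_0)/v_0$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item If $g=2h+1$, then
$$\nu_g=\frac{5h-3}{2},\qquad
c_g=\frac{(-1)^{h+1}a_h\,\beta^{(1-h)/2}}{2^{3h+4}\,\Gamma(\nu_g+1)}\,.$$
\item If $g=2h$ and $h\neq1$, then
$$\nu_g=\frac{5h-7}{2},\qquad
c_g=\frac{\sqrt{G_0}}{5v_0}\cdot
\frac{(-1)^ha_h\,\beta^{(1-h)/2}}{2^{3h-3}(5h-3)\,\Gamma(\nu_g+1)}\,.$$
\item If $g=2$, then $\nu_2=-3/2$ and $c_2=5c_0/192$.
\end{enumerate}
The same asymptotics hold for $\GW_{g,d}$.
\end{thm}

\begin{crl}\label{main_crl}
Let $g\ge0$. As $d\longrightarrow\infty$ with $d-g$ odd,
the ratio $|\E_{g,d}|/(d^{\nu_g+2}\sqrt{N_d})$ tends to a positive number and
$\ln|\E_{g,d}|\sim d\ln d$.
If $g\le23$ and $d\ge2g+1$, then at least $|\E_{g,d}|$ smooth connected real algebraic curves
of genus~$g$ and degree~$d$ pass through any $d$~generic conjugate pairs of points in~$\P^3$.
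\end{crl}

The restriction $g\le23$ concerns only the passage from a generic~$J$ to the standard
complex structure.
It is stated in \cite[Section~1]{NZ} that this passage is possible whenever $d\ge2g-1$.
Since curves of lower degrees also have to be controlled,
we do not use this statement and give a direct argument in the above range instead.

\begin{thm}\label{low_thm}
The generating series $\Omega_g=\sum_{d\ge1}\GW_{g,d}\,x^{d/2}/(2^dd!)$ satisfy
$$\theta\Omega_0=\frac{\sqrt G}{4},\qquad
\theta\Omega_1=\frac{2b-\theta B}{16v},\qquad
\Omega_2=\frac{5G+7b^2+20b-7B}{96\,v\sqrt G}\,.$$
\end{thm}

The first formula is an integrated form of the genus~0 recursion of~\cite{RealEnum}.
The other two reproduce all genus~1 and~2 entries of \cite[Table~2]{NZ} and continue with
$\E_{1,10}=-65216$ and $\E_{2,9}=-312$.
The signs in Theorem~\ref{main_thm} need not be visible in such low degrees.
For example, $c_3=1/1536$, while $\E_{3,8}=-280$.

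Our overall strategy is the one used for~$\P^2$ in~\cite{TW,GTX}:
we locate the dominant singularity from the WDVV equations and
expand a sum over stable graphs around~it.
Two further steps are needed in the real setting.
The first is the graph sum itself.
We obtain it by applying Givental's summation over chains~\cite{Giv} to
the real localization formula, which was proposed by Walcher~\cite{Wal} and proved in~\cite{GZ3}.
This is possible because of the comparisons of orientations in~\cite{GZ2,GZgeom}:
apart from its real edges, a real fixed locus contributes as a complex one,
up to a sign which is multiplicative over the pieces of the curve.
The second step is to show that the answer is not lost to cancellation.
For $g$~odd, the dominant term comes from a single orientation-reversing handle.
For $g$~even, the two a~priori leading orders vanish, and so does the third if $g=2$.
We compute the real edge contributions exactly in order to find the first surviving term.

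Section~\ref{nota_sec} introduces the ingredients of the graph sum.
Section~\ref{QH_sec} concerns complex rational curves only and shows that
these ingredients have just one singularity on the circle $|x|=x_0$.
The graph sum is established in Section~\ref{graph_sec}.
We deduce Theorem~\ref{low_thm}, Theorem~\ref{main_thm}, and Corollary~\ref{main_crl}
from it in Section~\ref{appl_sec}.

\section{Notation and terminology}
\label{nota_sec}

Let $\one,H\in H^*(\P^3;\C)$ be the unit and the hyperplane class.
We denote the Poincar\'e pairing by~$(\cdot,\cdot)$ and use it to identify a bivector
$\gamma\otimes\gamma'$ with the endomorphism $\gamma(\gamma',\cdot)$.
The endomorphisms
$$\iota H^k=(-1)^{k+1}H^k\qquad\hbox{and}\qquad \mu H^k=(k-3/2)H^k$$
are skew-adjoint.
On power series in~$z$, we let $\iota$ act by $(\iota\gamma)(z)=\iota(\gamma(-z))$.

Denote by $\star$ the big quantum product at the point $t=t_1H+t_3H^3$.
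We set $\sqrt x=\e^{t_1/2}t_3$, so that $\theta=\partial_{t_1}$. Let
$$\cE=4\partial_{t_1}-2t_3\partial_{t_3}\qquad\hbox{and}\qquad \xi=(4H-2t_3H^3)\star$$
be the Euler vector field and the corresponding multiplication operator.
By the dimension constraint, $\iota$ preserves the cubic form $(\gamma\star\gamma',\gamma'')$
and thus anticommutes with~$\xi$.

Suppose the eigenvalues of~$\xi$ are distinct, as is the case at $t=0$.
We denote them by~$u_i$, with $i\in I\equiv\{1,2,\bar1,\bar2\}$ and $u_{\bar i}=-u_i$,
and choose orthonormal eigenvectors~$f_i$.
Then $f_{\bar i}=\pm\sqrt{-1}\,\iota f_i$ and $H\star f_i=(\theta u_i)f_i$.
There is a unique series $R(z)=\id+R_1z+\ldots$ such that
\begin{equation}\label{Rdfn_e}
[R_{k+1},\xi]=(k+\mu)R_k\qquad\forall~k\ge0;
\end{equation}
see \cite{Tel,PPZ}. It determines
\begin{gather}\label{ydfn_e}
y^{(i)}(z)=\big(f_i,R^{-1}(z)\one\big),\\
\label{Vdfn_e}
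V^+(z,z')=\frac{\id-R^{-1}(z)R^{-1}(z')^*}{z+z'},\qquad
V^-(z,z')=(\id\otimes\iota)V^+=-V^+(z,-z')\circ\iota.
\end{gather}
We write $V^{\pm}_{ij}=(f_i,V^{\pm}f_j)$.
A function~$F$ has \textsf{degree}~$k$ if $\cE F=kF$.
The degrees of $x$, $u_i$, $(f_i,\one)$, and $(f_i,R_kf_j)$ are $0$, $1$, $-3/2$, and~$-k$,
respectively.

Let $\pi_l\!:\ov\cM_{h,n+l}\longrightarrow\ov\cM_{h,n}$ be the forgetful morphism.
For a series $y(z)=\sum y_kz^k$ with $y_0$ invertible, define
$$\Theta^y_{h,n}=\sum_{l\ge0}\frac{y_0^{2-2h-n-l}}{l!}\,
\pi_{l*}\!\!\prod_{s=n+1}^{n+l}\!\!\psi_s\big(y_0-y(\psi_s)\big),\qquad
\lr{\gamma_1,\ldots,\gamma_n}_h^y=\int_{\ov\cM_{h,n}}\!\!\!\Theta^y_{h,n}\prod_{s=1}^n\gamma_s(\psi_s).$$
With $[\,\cdot\,]_+$ dropping the negative powers of~$z$, the string equation gives
\begin{equation}\label{string_e}
\lr{y,\gamma_1,\ldots,\gamma_n}_h^y
=\sum_{s=1}^n\lr{\gamma_1,\ldots,[\gamma_s/z]_+,\ldots,\gamma_n}_h^y
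\qquad\hbox{if}~(h,n)\neq(0,2).
\end{equation}

\begin{dfn}\label{graph_dfn}
A \textsf{signed graph} is a connected graph~$\cG$ with a genus and a label in~$\{1,2\}$ at each
vertex, a sign on each edge, $n$~ordered \textsf{ordinary legs}, and $K$~unordered
\textsf{real legs}, such that either $K\ge1$ or some cycle contains an odd number of negative edges.
Its \textsf{real genus} is $2h(\cG)+K-1$, where $h(\cG)$ is the sum of
the first Betti number of~$\cG$ and the genera of the vertices.
It is \textsf{stable} if the genus~$h_{\mathsf v}$ and the valence~$n_{\mathsf v}$ (including all legs)
of each vertex~$\mathsf v$ satisfy $2h_{\mathsf v}+n_{\mathsf v}\ge3$.
\end{dfn}

Let $\cG$ be a stable signed graph, $C(z)=\sum C^{(i)}(z)f_i$ be a power series,
and $\gamma_1,\ldots,\gamma_n$ be cohomology classes.
Place $V_{ij}^{\pm}$ on each edge of sign~$\pm$ whose ends are labeled by~$i$ and~$j$.
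At a vertex labeled by~$i$, place $C^{(i)}$ on each real leg and
$(f_i,R^{-1}(z)\gamma_s)$ on the $s$-th ordinary leg.
The \textsf{weight} of~$\cG$ is
\begin{equation}\label{wt_e}
\wgt_{\cG}(\gamma_1,\ldots,\gamma_n)=\frac{(-1)^{h(\cG)-1}}{|\Aut\,\cG|}
\prod_{\mathsf v}\lr{\ldots}_{h_{\mathsf v}}^{y^{(i(\mathsf v))}},
\end{equation}
where $i(\mathsf v)$ is the label of~$\mathsf v$ and the product of the brackets is applied
multilinearly to these insertions.

\section{Complex rational curves}
\label{QH_sec}

Throughout this section, $t_3=1$.

\subsection{The WDVV equations}
\label{WDVV_subs}

\begin{lmm}\label{WDVV_lmm}
With $S=v+G+w^2$ and $\Delta=S^2-4vw^2=(v-G-w^2)^2+4vG$,
\begin{equation}\label{ODE_e}
\theta v=\frac{S}{w}-4,\qquad \theta w=1-\frac{2(v+G)}{vw},\qquad
\theta G=\frac{4G}{v},\qquad \theta\Delta=\frac{2\Delta}{w}\,.
\end{equation}
Furthermore,
\begin{equation}\label{xi_e}
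\begin{aligned}
\xi\one&=4H-2H^3, &\qquad \xi H&=4b+4H^2,\\
\xi H^2&=2BH+4H^3, &\qquad \xi H^3&=4(G+b^2)+4bH^2.
\end{aligned}
\end{equation}
\end{lmm}

\begin{proof}
Let $t_2$ be the coordinate corresponding to~$H^2$.
Modulo~$t_2^4$, the quantum part of the genus~0 potential is $A(x)+t_2^2B(x)/(2t_3)$. Thus,
\begin{gather*}
H\star H=2\theta b+(1+\theta b)H^2,\qquad H\star H^2=(\theta B)H+H^3,\qquad
H^2\star H^3=(2\theta B-B)H,\\
H\star H^3=(4\theta b-2b)+2(\theta b)H^2,\qquad
H^3\star H^3=(8\theta b-12b+4\theta A)+(4\theta b-2b)H^2.
\end{gather*}
This gives~\eqref{xi_e}. The associativity relations
$(H\star H,H^2\star H^3)=(H\star H^2,H\star H^3)$ and
$(H\star H^2,H^3\star H^3)=(H\star H^3,H^2\star H^3)$ read
\begin{equation}\label{WDVV_e}
v\,\theta b=2\theta B-B+2b\qquad\hbox{and}\qquad v\,\theta b=6b-2\theta A+b\,\theta B.
\end{equation}
Their difference is
\begin{equation}\label{WDVV_e2}
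w\,\theta B=B+4b-2\theta A=S-4w.
\end{equation}
This is the first equation in~\eqref{ODE_e}.
Substituting it into~\eqref{WDVV_e}, we obtain the second.
The third then follows from $\theta G=2w\,\theta b-2b$.
These three equations give $\theta S=S/w+2w-8$ and $\theta(vw^2)=Sw+2vw-4S$, and thus the fourth.
\end{proof}

By~\eqref{xi_e},
\begin{equation}\label{xiinv_e}
\begin{aligned}
\xi^{-1}\one&=\frac{H^3-bH}{4G}, &\qquad \xi^{-1}H&=\frac{2+H^2}{2v},\\
\xi^{-1}H^2&=\frac{(G+b^2)H-bH^3}{4G}, &\qquad \xi^{-1}H^3&=\frac{2H^2-B}{2v},\\
\xi^2\one&=8(bw-G)+8wH^2, &\qquad \xi^{-2}\one&=\frac{wH^2-2b-B}{8vG}\,.
\end{aligned}
\end{equation}

\subsection{The disk of convergence}
\label{disk_subs}

\begin{prp}\label{disk_prp}
The series $A$ and $B$ have the same radius of convergence $x_0\in(0,4]$.
The series $v,w,G$ converge absolutely on the closed disk~$D$ of radius~$x_0$, and $G_0>0$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
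\item They extend holomorphically over a neighborhood of $D-\{x_0\}$.
The functions $v,w,G,\Delta$ have no zeros on $D-\{0,x_0\}$.
\item The function $w$ vanishes at~$x_0$. Near $x_0$, the functions $x,v,G$ are holomorphic in~$w$ and
\begin{equation}\label{local_e}
1-\frac{x}{x_0}=\frac{2w^2}{\beta}+O(w^3),\qquad
v=v_0\Big(1-\frac{w}{2}\Big)+O(w^2),\qquad G=G_0+O(w^2).
\end{equation}
\end{enumerate}
\end{prp}

\begin{proof}
The first three equations in~\eqref{ODE_e} form a system $\theta Y=F(Y)$ with $F$ holomorphic
wherever $vw\neq0$.
By the Briot-Bouquet theorem, its power series solution converges near~$0$.
Let $x_0$ be the smaller of the radii of convergence of~$A$ and~$B$.
Since $N_d,N_d'\ge0$, \eqref{WDVV_e2} implies that $w>0$ on~$(0,x_0)$.
Thus, $x/2\le b<2$ there and $x_0\le4$.
By the first equation in~\eqref{WDVV_e}, $2\theta\ln v\le1+\theta b$ on~$(0,x_0)$,
and so $v$ is bounded as well.
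It follows that $v,w,G$ converge absolutely on~$D$.
Since $G=x+O(x^2)$ and $\theta\ln G=4/v$, we also obtain $G_0>0$.

If $vw\neq0$ at a boundary point of~$D$, then the solution extends holomorphically across it.
By Pringsheim's theorem, this cannot happen at~$x_0$. Thus, $b(x_0)=2$.
Since $N_3,N_4\neq0$,
\begin{equation}\label{bbound_e}
|w-2|=|b|<2\qquad\hbox{on}~D-\{x_0\}.
\end{equation}

Suppose $v(x_1)=0$ for some $x_1\in D$; we can assume that $v\neq0$ on the segment~$[0,x_1)$.
Since $x_1\neq x_0$, the function $\theta v=(G+w^2-4w)/w$ has a limit~$\lambda$ at~$x_1$.
Along $x=x_1\e^{-s}$ with $s\longrightarrow0^+$,
$$v=-\lambda s+o(s)\qquad\hbox{and}\qquad \frac{\textnormal{d}}{\textnormal{d}s}\ln G=-\frac4v\,.$$
If $\lambda=0$, then $G(x_1)=w(4-w)\neq0$ by~\eqref{bbound_e} and
$s|\theta G|\longrightarrow\infty$.
This contradicts Cauchy's estimate for the bounded function~$G$.
If $\lambda\neq0$, then $\ln G\sim(4/\lambda)\ln s$, which forces $G(x_1)=0$.
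In this case, $\lambda=w-4$ has negative real part by~\eqref{bbound_e}, and so
$|G|\longrightarrow\infty$, again a contradiction.
Thus, $v$ has no zeros on~$D$.
Since $\Delta=16x+O(x^2)$, the last two equations in~\eqref{ODE_e} now give the rest of~(1).

The function $w$ is strictly decreasing on~$(0,x_0)$.
With $w$ as the independent variable, the system becomes
$$\frac{\textnormal{d}}{\textnormal{d}w}\big(\ln x,v,G\big)
=\frac{\big(vw,\,v(S-4w),\,4Gw\big)}{vw-2(v+G)}\,.$$
It is holomorphic at $(w,v,G)=(0,v_0,G_0)$. This gives~(2).
By~\eqref{local_e}, both $b$ and~$B$ are singular at~$x_0$.
\end{proof}

\subsection{Eigenvectors}
\label{frame_subs}

Since $\xi\iota f_i=-u_i\iota f_i$, the $k=0$ case of~\eqref{Rdfn_e} gives
$(f_i,\mu\iota f_i)=-2u_i(f_i,R_1\iota f_i)$.
The matrix of~$\mu\iota$ is $\textnormal{diag}(3,-1,-1,3)/2$. Thus,
\begin{equation}\label{Vminus_e}
V^-_{ii}(0,0)=\frac{(f_i,\mu\iota f_i)}{2u_i}=\frac{-1+8(f_i,\one)(f_i,H^3)}{4u_i}\,.
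\end{equation}

\begin{lmm}\label{frame_lmm}
The functions $u_i,f_i,R_k$ continue analytically along all paths in $D-\{0,x_0\}$,
and $u_i$ and~$y_0^{(i)}$ have no zeros there.
Near~$x_0$, they are holomorphic functions of~$w$ and $u_i\neq0$.
After possibly interchanging the labels~1 and~2, $y^{(2)}_0$ does not vanish at $w=0$,
while $u\equiv u_1$ and $y\equiv y^{(1)}$ satisfy
\begin{equation}\label{frame_e}
u^2\approx8v_0,\qquad y_0^2\approx\frac{512\,w^2}{\beta^2u^3},\qquad
y_1\approx-\frac{4y_0}{uw},\qquad V^-_{11}(0,0)\approx-\frac{1}{4u},
\end{equation}
where $\approx$ denotes equality up to a factor of $1+O(w)$.
\end{lmm}

\begin{proof}
By~\eqref{xi_e}, the characteristic polynomial of~$\xi$ is $u^4-8(v-G-w^2)u^2-64vG$.
Its roots are distinct and nonzero if $vG\Delta\neq0$.
By Proposition~\ref{disk_prp}, this is the case on $D-\{0\}$, as $\Delta(x_0)=(v_0+G_0)^2$.
Since $\xi$ is self-adjoint, its eigenvectors are then non-isotropic.
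Thus, $u_i$, $f_i$, and~$R_k$ are locally holomorphic functions of~$(v,w,G)$.

The numbers $p_i\equiv u_i(f_i,\one)^2$ satisfy $p_{\bar i}=p_i$ and
$$p_1+p_2=\frac12(\xi\one,\one)=-1,\qquad
p_1u_1^2+p_2u_2^2=\frac12(\xi^2\one,\xi\one)=8(G+w^2).$$
It follows that
$$p_i=\frac{\pm S-\sqrt\Delta}{2\sqrt\Delta}\qquad\hbox{if}\quad
u_i^2=4\big(v-G-w^2\pm\sqrt\Delta\big).$$
In particular, $p_1p_2=-vw^2/\Delta$ has no zeros on $D-\{0,x_0\}$.
Near $w=0$, we take $\sqrt\Delta=S-2vw^2/S+O(w^4)$ and assign the label~1 to the plus sign.
Then $p_2\approx-1$, $u^2\approx8v_0$, and $p_1\approx v_0w^2/(v_0+G_0)^2$.
Along with~\eqref{Vminus_e}, this gives all claims except for the one concerning~$y_1$.

Let $w=0$. Since $(f_1,\one)=0$, pairing the first two equations in~\eqref{xi_e} with~$f_1$ gives
$(f_1,H^3)=2(f_1,H)$ and $4(f_1,H^2)=u(f_1,H)$. By~\eqref{Rdfn_e} and~\eqref{xiinv_e},
$$-8(f_1,H)=\big(f_1,\mu(\xi+u)\one\big)=\big(f_1,R_1(\xi^2-u^2)\one\big)=8(v_0+G_0)y_1.$$
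For $w$ near~$0$, pairing~$\xi^2\one$ with~$f_1$ gives
$(u^2+8G-8bw)y_0=8w(f_1,H^2)$.
The value of $y_0/w$ at $w=0$ is thus $u(f_1,H)/(4(v_0+G_0))=-uy_1/4$.
\end{proof}

\section{Sums over graphs}
\label{graph_sec}

\subsection{Equivariant localization}
\label{loc_subs}

The two-torus commuting with~$\tau$ has four fixed points $P_i\in\P^3$ with $i\in I$.
They satisfy $\tau(P_i)=P_{\bar i}$, and the weights $\alpha_i\equiv H|_{P_i}$
satisfy $\alpha_{\bar i}=-\alpha_i$.
Let $\K$ be the algebraic closure of $\C(\alpha_1,\alpha_2)$ and $\wh\Lambda=\K[[Q,t_1,t_3]]$.
Until the limit is taken in Section~\ref{limit_subs}, the cohomology, the pairing, and the product~$\star$
are equivariant, with coefficients in~$\wh\Lambda$.
The involution~$\iota$ is defined as before; it sends the class~$[P_i]$ to~$[P_{\bar i}]$.
With $e_i=[P_i]|_{P_i}$, the classes $\varphi_i\equiv[P_i]/\sqrt{e_i}$ are orthonormal.

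Let $\cI_{h,n}(\gamma_1,\ldots,\gamma_n)\in H^*(\ov\cM_{h,n})$ be the complex equivariant
Gromov-Witten classes shifted by~$t$, with the degree~$d$ maps weighted by~$Q^{2d}$.
Let $\wh\Omega_g$ be the generating series for the real equivariant genus~$g$ invariants,
with the degree~$d$ invariant with $\ell$~conjugate pairs of insertions~$t/2$ weighted by~$Q^d/\ell!$.
For dimensional reasons, the coefficients of~$\cI_{h,n}$ and the series~$\wh\Omega_g$ lie in
$\C[\alpha_1,\alpha_2,Q][[t_1,t_3]]$.
By the real divisor relation~\cite{GZalg}, $\wh\Omega_g$ reduces to $\Omega_g(x)$ at
$\alpha_i=0$ and $Q=1$.

A \textsf{flag} is a triple $F=(i,j,k)$ with distinct $i,j\in I$ and $k\in\Z^+$.
Its weight is $\omega_F=(\alpha_i-\alpha_j)/k$.
The localization formula of~\cite{GP} expresses~$\cI_{h,n}$ as a sum over connected graphs
with vertices labeled by~$I$.
A genus~$h'$ vertex labeled by~$i$ with insertions $\gamma_1(z),\ldots,\gamma_m(z)$ contributes
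\begin{equation}\label{vertex_e}
\frac{e(\mathbb E^*\otimes T_{P_i}\P^3)}{e_i}\prod_{s=1}^m\gamma_s(\psi_s)\big|_{P_i}
\in H^*\big(\ov\cM_{h',m}\big),
\end{equation}
with the usual conventions in the unstable cases. Each edge carries the bivector
\begin{equation}\label{edge_e}
\mathbf e(z,z')=\sum_{F=(i,j,k)}\!\!\!Q^{2k}\epsilon_F\,
\frac{[P_i]}{\omega_F-z}\otimes\frac{[P_j]}{-\omega_F-z'}\,,
\end{equation}
where $\epsilon_F$ is an even rational function of the weights, symmetric in~$i$ and~$j$.
Since exchanging all labels $i$ and~$\bar i$ amounts to negating the weights,
$(\iota\otimes\iota)\mathbf e=\mathbf e$.
The integral of~\eqref{vertex_e} does not change if $i$ is replaced by~$\bar i$ and
each~$\gamma_s$ by~$\iota\gamma_s$:
the integrand is multiplied by $(-1)^{3h'-3+m+k}$ in cohomological degree~$2k$.

\begin{prp}[{\cite[Theorem~4.6]{GZ3}, \cite[Section~4.3]{GZgeom}}]\label{loc_prp}
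There is an $\iota$-invariant series
$$\mathbf r(z)=\sum_{F=(i,\bar i,k)}\!\!\!Q^kr_F\,\frac{\varphi_i}{\omega_F-z},\qquad r_F\in\K,$$
with the following property.
The series $\wh\Omega_g$ is the sum over all signed graphs~$\cG$ of real genus~$g$,
stable or not and with unordered ordinary legs, of $(-1)^{h(\cG)-1}/|\Aut\,\cG|$ times
the product of the integrals of the classes~\eqref{vertex_e}.
The ordinary legs carry~$t$, the real legs~$\mathbf r$, the positive edges~$\mathbf e$,
and the negative edges $(\id\otimes\iota)\mathbf e$.
\end{prp}

The formula in~\cite{GZ3} is stated in terms of connected graphs with involutions,
and so we explain the translation.
No vertex is fixed by the involution.
We pass to the quotient graph and represent each of its vertices by the vertex over~$P_1$ or~$P_2$.
An edge preserved by the involution becomes a real leg.
A conjugate pair of edges becomes a positive edge if one of the two joins $P_1$ to~$P_2$
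and a negative edge otherwise.
The last condition on signed graphs in Definition~\ref{graph_dfn} is the connectedness of
the original graph.

The signs come from three properties of the orientations of the moduli spaces of real maps
to~$\P^3$. They are the second statements of Propositions~3.12--3.14 in~\cite{GZgeom};
the last two go back to~\cite{GZ2}.
\begin{enumerate}[label=(O\arabic*),leftmargin=*]
\item The orientation at a disjoint union of real maps is the product orientation.
\item At a pair of conjugate genus~$h'$ maps, it differs from the complex orientation
of either half by $(-1)^{h'-1+m}$, where $m$ is the number of conjugate pairs $(z^+,z^-)$ of
marked points with $z^-$ on this half.
\item Smoothing a conjugate pair of nodes contributes~$-1$.
\end{enumerate}
Take the plus node in each pair to be the one over $P_1$ or~$P_2$.
A vertex then contributes the sign~$(-1)^{h'-1}$, a positive edge~$-1$, a negative edge~$+1$,
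and the nodes~$(-1)^K$ in total.
The product is $(-1)^{h(\cG)-1+K}$ times $-1$ for each negative edge.
The latter sign is the one in
$\iota([P_{\bar j}]/(\omega-z))=-[P_j]/(-\omega-z)$, while $(-1)^K$ is absorbed into~$\mathbf r$.
By~(O2), the two positions of a pair of marked points with the insertion~$t/2$
together contribute~$t|_{P_i}$.
Only the components of~$\mathbf r$ with $i=1,2$ occur; the other two are defined by $\iota$-invariance.
We will not need the values of~$r_F$.

\subsection{Summation over chains}
\label{chain_subs}

The first part of the next lemma and the method of proof are due to Givental~\cite{Giv}.

\begin{lmm}\label{chain_lmm}
There exist an orthonormal basis $\{f_i\}_{i\in I}$ with $f_{\bar i}=\pm\sqrt{-1}\,\iota f_i$ and series
$R(z)=\id+O(z)$, $y^{(i)}(z)$, and $C(z)=\sum C^{(i)}(z)f_i$ with $\iota C=C$,
all with coefficients in~$\wh\Lambda$, which have the following properties.
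Define $V^{\pm}$ by~\eqref{Vdfn_e} and the weights by~\eqref{wt_e}.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The class $\cI_{h,n}(\gamma_1,\ldots,\gamma_n)$ is the sum over stable graphs with vertices
labeled by~$I$, with $\Theta^{y^{(i)}}$ at the vertices, $V^+$ on the edges,
and $R^{-1}\gamma_s$ on the legs.
\item If $g+n\ge2$ and $k_1,\ldots,k_n\in\{1,3\}$, then
$$\partial_{t_{k_1}}\ldots\partial_{t_{k_n}}\wh\Omega_g
=\sum_{\cG}\wgt_{\cG}\big(H^{k_1},\ldots,H^{k_n}\big),$$
with the sum over the stable signed graphs of real genus~$g$ with $n$~ordinary legs.
\item For $k=1,3$,
\begin{equation}\label{Code_e}
z\,\partial_{t_k}C^{(i)}(z)=\Big(f_i,\,H^k\star C(z)-R^{-1}(z)\big(H^k\star C(0)\big)\Big).
\end{equation}
\end{enumerate}
\end{lmm}

\begin{proof}
Each graph in either localization formula determines a stable graph.
It is obtained by forgetting the legs carrying~$t$, pruning the genus~0 trees without remaining legs,
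and erasing the bivalent genus~0 vertices.
An edge of the stable graph thus comes from a chain of edges;
in the real case, we assign to it the product of their signs.
We sum over all graphs with the same stable graph.

Given a rooted tree or chain in a signed graph, apply~$\iota$ at every vertex separated from the root
by an odd number of negative edges, other than the far end of a chain joining two stable vertices.
The vertex integrals, $\mathbf e$, $\mathbf r$, $H$, and~$H^3$ are $\iota$-invariant.
We thus obtain a weight-preserving bijection with the trees or chains of the complex formula,
except that $\iota$ is left acting on the last half-edge of a chain of negative sign.
It is therefore enough to compute the sums with labels in~$I$.

{\it Trees.}
Let $\mathbf t_i(z)=\sum\mathbf t_{i;k}z^k$ be the restriction to~$P_i$ of $t$ plus the sum over
all trees that can be pruned along one edge.
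Its coefficients lie in the maximal ideal of~$\wh\Lambda$.
Define $\wh u_i$ in this ideal and $\wh y^{(i)}$ by
\begin{equation}\label{udfn_e}
\wh u_i=\sum_{k\ge0}\mathbf t_{i;k}\frac{\wh u_i^{\,k}}{k!},\qquad
\wh y^{(i)}(z)=z^{-1}\big[\e^{\wh u_i/z}\big(z-\mathbf t_i(z)\big)\big]_+\,.
\end{equation}
The string and dilaton equations and the comparison of $\psi$-classes under~$\pi_l$ give
the standard identities \cite{KM,Giv}
\begin{gather*}
\sum_{l\ge0}\frac1{l!}\int_{\ov\cM_{0,2+l}}
\frac{\prod_{s>2}\mathbf t_i(\psi_s)}{(\omega_1-\psi_1)(\omega_2-\psi_2)}
=\frac{\e^{\wh u_i/\omega_1+\wh u_i/\omega_2}}{\omega_1+\omega_2}\,,\\
\sum_{l\ge0}\frac1{l!}\,\pi_{l*}
\frac{\prod_{s>n}\mathbf t_i(\psi_s)}{\prod_{s\le n}(\omega_s-\psi_s)}
=\Theta_{h,n}^{\wh y^{(i)}}\prod_{s=1}^n\frac{\e^{\wh u_i/\omega_s}}{\omega_s-\psi_s}\,.
\end{gather*}
A leg without $\psi$-classes is covered by multiplying by~$\omega_s$ and letting
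$\omega_s\longrightarrow\infty$.

{\it Chains.}
For a chain of flags $F_s=(i_{s-1},i_s,k_s)$ with $s=1,\ldots,m$ and $m\ge1$,
let $\omega_s=\omega_{F_s}$, $\omega_0=z$, and
$$\Pi(z)=\prod_{s=1}^m\frac{W_s}{\omega_s-\omega_{s-1}},\qquad
W_s=Q^{2k_s}\epsilon_{F_s}\sqrt{e_{i_{s-1}}}\sqrt{e_{i_s}}\,
\e^{(\wh u_{i_{s-1}}-\wh u_{i_s})/\omega_s}.$$
If $i_m=\ov{i_{m-1}}$, let $\Pi'(z)$ be the same product with $W_m$ replaced by
$Q^{k_m}r_{F_m}\e^{\wh u_{i_{m-1}}/\omega_m}$.
By the above identities, an ordinary leg, an edge, and a real leg of the stable graph carry
$L(z)\gamma$, $\wt V(z,z')$, and~$\wt C(z)$, respectively, where
$$L(z)=\id+\sum\Pi(z)\,\varphi_{i_0}\!\otimes\varphi_{i_m},\qquad
\wt V(z,z')=\sum\frac{\Pi(z)\,\varphi_{i_0}\!\otimes\varphi_{i_m}}{-\omega_m-z'},\qquad
\wt C(z)=\sum\Pi'(z)\varphi_{i_0}.$$
A negative edge carries $(\id\otimes\iota)\wt V$.
The $m+1$ denominators in a term of~$\wt V$ add up to $-(z+z')$.
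Omitting one of them cuts the chain into a term of~$L(z)$ and a term of~$L(z')^*$. Thus,
\begin{equation}\label{telescope_e}
(z+z')\wt V(z,z')=\id-L(z)L(z')^*.
\end{equation}
In particular, $L(0)$ is an isometry; it commutes with~$\iota$.

Let $\partial=\partial_{t_k}$ and $\dot U\varphi_i=(\partial\wh u_i)\varphi_i$. We have
$$\partial\,\Pi'(z)=\Bigg(\frac{\partial\wh u_{i_0}}{z}
+\sum_{s=0}^{m-1}\frac{\omega_{s+1}-\omega_s}{(-\omega_s)\,\omega_{s+1}}\,\partial\wh u_{i_s}\Bigg)\Pi'(z).$$
The $s$-th summand cuts the chain at the vertex~$i_s$.
The second piece is a term of~$\wt C(0)$.
The first is a term of $\wt V(z,0)$ if $s\ge1$ and is $-1/z$ if $s=0$.
Along with~\eqref{telescope_e}, this gives
\begin{equation}\label{Code_e2}
z\,\partial\wt C(z)=\dot U\wt C(z)-L(z)L(0)^*\,\dot U\wt C(0).
\end{equation}

{\it Hodge classes.}
By Mumford's formula~\cite{Mum}, there are $\rho_i(z)\in1+z\K[[z]]$ with
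$\rho_{\bar i}(z)=\rho_i(-z)=\rho_i(z)^{-1}$ such that
$e_i^{-h}e(\mathbb E^*\otimes T_{P_i}\P^3)\,\Theta^y_{h,n}$
is the sum over stable graphs with $\Theta^{\rho_iy}$ at the vertices, $\rho_i$ on the legs,
and $(1-\rho_i(z)\rho_i(z'))/(z+z')$ on the edges; see \cite{Giv} and \cite[Section~2]{PPZ}.
We substitute this at each stable vertex, declare the new edges to be positive,
and set $\rho\varphi_i=\rho_i\varphi_i$ and
$$f_i=L(0)^{-1}\varphi_i,\qquad R^{-1}=L(0)^{-1}\rho L,\qquad
C=L(0)^{-1}\rho\,\wt C,\qquad y^{(i)}=\rho_i\,\wh y^{(i)}\big/\sqrt{e_i}\,.$$
By~\eqref{telescope_e}, the old and new positive edges add up to~$V^+$.
The new edges are diagonal, and so they do not contribute to $V^-_{ij}$ with $i,j\in\{1,2\}$.
This establishes~(1) and~(2).

By the $(h,n)=(0,3)$ case of~(1), $f_i\star f_j=\delta_{ij}f_i/y_0^{(i)}$.
The derivative $\partial\mathbf t_i$ is a sum over trees with one distinguished leg~$H^k$,
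and thus over chains.
Differentiating the first equation in~\eqref{udfn_e}, we find that
$\wh y_0^{(i)}\partial\wh u_i=(L(0)H^k)|_{P_i}$.
Thus, $\partial\wh u_i=(f_i,H^k)/y_0^{(i)}$ is the eigenvalue of $H^k\star$ on~$f_i$.
Multiplying~\eqref{Code_e2} by~$\rho(z)$, which is independent of~$t$, we obtain~(3).
\end{proof}

\subsection{The non-equivariant limit}
\label{limit_subs}

\begin{prp}\label{graph_prp}
Let $u_i,f_i,R,y^{(i)}$ be as in Section~\ref{nota_sec}, expanded at $t=0$ and suitably labeled.
Let $\zeta=-4\partial_{t_3}\Omega_0$ and define $C^{(i)}(z)=\sum_{k\ge0}C^{(i)}_kz^k$ by
\begin{equation}\label{Crec_e}
u_iC_k^{(i)}+\Big(k-\frac12\Big)C_{k-1}^{(i)}=\zeta\,y_k^{(i)},\qquad C^{(i)}_{-1}=0.
\end{equation}
If $g+n\ge2$, then
\begin{equation}\label{graph_e}
\theta^n\Omega_g=\sum_{\cG}\wgt_{\cG}(H,\ldots,H)\in\C[[t_1,t_3]],
\end{equation}
with the sum over the stable signed graphs of real genus~$g$ with $n$~ordinary legs.
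\end{prp}

\begin{proof}
Let $\eta_i\in\alpha_i+Q\K[[Q]]$ be the roots of $\prod_{j\in I}(\eta-\alpha_j)=Q^2$ and
$$\delta_i=\prod_{j\neq i}(\eta_i-\eta_j),\qquad
\Lambda_0=\C\big[\alpha_i,Q,\eta_i,\delta_i^{\pm1/2}\big]\subset\K[[Q]],\qquad
\Lambda=\Lambda_0[[t_1,t_3]]\subset\wh\Lambda.$$
The ring $\Lambda_0$ is integral over the localization of $\C[\alpha_1,\alpha_2,Q]$ at
the discriminant~$\prod\delta_i$.
The latter does not vanish at $(\alpha_1,\alpha_2,Q)=(0,0,1)$.
The evaluation at this point thus extends to a homomorphism $\Lambda\longrightarrow\C[[t_1,t_3]]$
commuting with~$\partial_{t_k}$.
We first show that the data of Lemma~\ref{chain_lmm} has coefficients in~$\Lambda$.

At $t=0$, the idempotents of~$\star$ are $\prod_{j\neq i}(H-\eta_j)/\delta_i$;
their square norms are~$1/\delta_i$.
By Hensel's lemma, $f_i$ and $(y_0^{(i)})^{\pm1}$ are defined over~$\Lambda$.
For $R$ and~$y^{(i)}$, we use an argument of Teleman~\cite{Tel}.
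Write $y^{(l)}(z)=y_0^{(l)}\exp(-\sum s_{l;k}z^k)$.
By Lemma~\ref{chain_lmm}(1), the restriction of $\cI_{h,2}(f_i,f_j)$ to the smooth curves is
$$\sum_{l\in I}\big(y_0^{(l)}\big)^{-2h}\exp\Big(\sum_{k\ge1}s_{l;k}\kappa_k\Big)
\big(f_l,R^{-1}(\psi_1)f_i\big)\big(f_l,R^{-1}(\psi_2)f_j\big).$$
The monomials in $\kappa_k,\psi_1,\psi_2$ of a fixed degree are linearly independent in
$H^*(\cM_{h,2};\C)$ for $h$ large \cite{Mil,Loo}.
Their coefficients thus lie in~$\Lambda$.
The terms without~$\psi_2$ have $l=j$ and determine $s_{j;k}$ and $(f_j,R^{-1}f_i)$.
Therefore, $R$ and $y^{(i)}$ are defined over~$\Lambda$.
The same reasoning shows that their limits are determined by
the non-equivariant classes~$\cI_{h,2}$.
By \cite[Theorem~1]{Tel}, these classes are given by the graph sum of Lemma~\ref{chain_lmm}(1)
with $R$ and $y^{(i)}$ as in~\eqref{Rdfn_e} and~\eqref{ydfn_e}.
This identifies the limits.

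For $(g,n)=(0,2)$, the graphs in Lemma~\ref{chain_lmm}(2) consist of one trivalent vertex. Thus,
\begin{equation}\label{hess_e}
\partial_{t_j}\partial_{t_k}\wh\Omega_0
=-\sum_{i=1,2}\frac{(f_i,H^j)(f_i,H^k)C_0^{(i)}}{y_0^{(i)}}
=-\frac12\big(H^j\star H^k,C(0)\big),\qquad j,k\in\{1,3\}.
\end{equation}
Since $\iota C(0)=C(0)$, the class $H\star C(0)$ lies in the span of $\one$ and~$H^2$.
It is thus determined by its pairings with~$H$ and~$H^3$, which lie in~$\Lambda$ by~\eqref{hess_e}.
The operator $H\star$ is invertible over~$\Lambda$, because $\eta_{\bar i}=-\eta_i$ and so
$\eta_i$ divides~$\delta_i$.
It follows that $C(0)$ is defined over~$\Lambda$.
The $k=1$ case of~\eqref{Code_e} determines the remaining coefficients of~$C$ recursively and
shows that they lie in~$\Lambda$ as well.
We can now take the limits of Lemma~\ref{chain_lmm}(2), \eqref{Code_e}, and~\eqref{hess_e}.

It remains to show that the limit of~$C$ satisfies~\eqref{Crec_e}.
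Since $\cE\Omega_0=0$, we have $\cE\partial_{t_1}\Omega_0=0$ and
$\cE\partial_{t_3}\Omega_0=2\partial_{t_3}\Omega_0$.
By~\eqref{hess_e}, this means that $\xi C(0)=\zeta\one$.
This is the $k=0$ case of~\eqref{Crec_e}; it shows that $C_0^{(i)}$ has degree~$-1/2$.
By induction using~\eqref{Code_e} with~$\partial_{t_1}$, the degree of $C_k^{(i)}$ is $-1/2-k$.
The linear combination of the two cases of~\eqref{Code_e} corresponding to~$\cE$ is
$$z\,\cE C^{(i)}(z)=u_iC^{(i)}(z)-\zeta\,y^{(i)}(z).$$
Its $z^k$-coefficient is~\eqref{Crec_e}.
\end{proof}

With the label $i$ suppressed, \eqref{Crec_e} gives
\begin{equation}\label{Cexp_e}
C(z)=\frac{\zeta}{u}\,y(z)-\frac{\zeta}{2u^2}
\bigg(y_0z+\Big(3y_1-\frac{3y_0}{2u}\Big)z^2\bigg)+O(z^3).
\end{equation}

\section{Counts of real curves}
\label{appl_sec}

\subsection{Low genera}
\label{low_subs}

We now prove Theorem~\ref{low_thm}.
In each of the sums over $i=1,2$ below, the summand does not change if $i$ is replaced by~$\bar i$.
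Such a sum is thus half of the sum over~$I$.

By~\eqref{xiinv_e} and homogeneity,
$(H\star H,\xi^{-1}\one)=t_3(w\,\theta b-b)/(4G)=t_3\,\theta G/(8G)$.
Since $\zeta=-8\theta\Omega_0/t_3$, \eqref{hess_e} becomes
$2G\,\theta^2\Omega_0=(\theta G)(\theta\Omega_0)$.
Along with $\GW_{0,1}=1$, this gives $\theta\Omega_0=\sqrt G/4$.

In particular, the right-hand side of~\eqref{graph_e} converges near $t=0$.
The flow of~$\cE$ preserves~$x$ and rescales $t_3$ and the eigenvalues of~$\xi$.
By analytic continuation along this flow, \eqref{graph_e} holds for $t_3=1$ and all small $x\neq0$.
From now on, we take $t_3=1$, so that $\zeta=-2\sqrt G$.

For $(g,n)=(1,1)$, the graphs consist of a trivalent genus~0 vertex with either a negative loop
or two real legs. By~\eqref{Vminus_e}, \eqref{xiinv_e}, and~\eqref{ODE_e},
\begin{equation*}\begin{split}
\theta\Omega_1&=\frac12\sum_{i=1,2}(\theta u_i)\Big(V^-_{ii}(0,0)-\big(C_0^{(i)}\big)^2\Big)\\
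&=-\frac{\theta\ln(vG)}{16}+\frac{(H\star H^3,\xi^{-1}\one)}{2}-G\,(H,\xi^{-2}\one)
=-\frac{\theta v+4}{16v}+\frac1{2v}-\frac{w}{8v}=\frac{2b-\theta B}{16v}\,.
\end{split}\end{equation*}

For $(g,n)=(2,0)$, the graphs again have one vertex.
It has genus~0 and three real legs, or genus~1 and one real leg,
or genus~0, one real leg, and a loop of either sign.
By~\eqref{string_e} and~\eqref{Cexp_e}, $\lr{C}_1^y=-\zeta/(48u^2)$. Thus,
$$\Omega_2=\sum_{i=1,2}\bigg(\!-\frac{\zeta^3(f_i,\one)^2}{6u_i^3}-\frac{\zeta}{48u_i^2}
+\frac{\zeta(f_i,R_1f_i)}{2u_i}+\frac{\zeta(f_i,\mu\iota f_i)}{4u_i^2}\bigg).$$
By~\eqref{Rdfn_e}, $(f_i,R_1f_i)=\sum_{j\neq i}(f_i,\mu f_j)^2/(u_i-u_j)$.
Symmetrizing in $i$ and~$j$, we obtain $2\,\tr(R_1\xi^{-1})=\tr(\mu\xi^{-1}\mu\xi^{-1})$ and
$$\Omega_2=-\frac{\zeta^3}{12}\big(\xi^{-1}\one,\xi^{-2}\one\big)
+\frac{\zeta}{96}\Big(\!-\tr(\xi^{-2})+12\,\tr(\mu\xi^{-1}\mu\xi^{-1})+12\,\tr(\mu\iota\xi^{-2})\Big).$$
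By~\eqref{xiinv_e},
\begin{align*}
\big(\xi^{-1}\one,\xi^{-2}\one\big)&=-\frac{B+4b-b^2}{32vG^2},&
\tr(\xi^{-2})&=\frac{G+b^2-4b-B}{4vG},\\
\tr(\mu\xi^{-1}\mu\xi^{-1})&=\frac{9B-12b-G-b^2}{16vG},&
\tr(\mu\iota\xi^{-2})&=-\frac{G+b^2+4b+3B}{8vG}\,.
\end{align*}
Substituting these values gives the last formula of Theorem~\ref{low_thm}.

\subsection{Higher genera}
\label{high_subs}

By Lemma~\ref{frame_lmm} and~\eqref{Crec_e}, the right-hand side of~\eqref{graph_e}
continues analytically along all paths in $D-\{0,x_0\}$ and is meromorphic in~$w$ near~$x_0$.
We next find its leading term.

\begin{prp}\label{pole_prp}
With $Y=\beta^2/(8w^5)$,
\begin{alignat*}{2}
\Omega_{2h+1}&\approx(-1)^{h+1}\frac{a_h}{32}\,w\,Y^h&\qquad&\hbox{if}~h\ge1,\\
\Omega_{2h}&\approx(-1)^h\frac{\sqrt{G_0}}{10v_0}\cdot\frac{a_h}{5h-3}\,Y^{h-1}
&\qquad&\hbox{if}~h\ge2.
\end{alignat*}
\end{prp}

\begin{proof}
Let $u$ and $y$ be as in Lemma~\ref{frame_lmm}. By~\eqref{frame_e},
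\begin{equation}\label{Y_e}
-y_1^3/y_0^5\approx Y\qquad\hbox{and}\qquad y_1^2/y_0^4\approx uwY/4.
\end{equation}
Each of the $l$~additional points in~$\Theta^y_{h,n}$ carries at least~$\psi^2$.
Only the terms with $l\le l_0\equiv3h-3+n-\sum k_s$ can thus contribute to
$\lr{z^{k_1},\ldots,z^{k_n}}_h^y$.
Since $y_0$ has a simple zero at $w=0$, this bracket has order at least
$5-5h-2n+\sum k_s$ in~$w$. Up to terms of higher order, it equals
\begin{equation}\label{lead_e}
\frac{(-y_1)^{l_0}}{l_0!\,y_0^{2h-2+n+l_0}}
\int_{\ov\cM_{h,n+l_0}}\!\!\psi_1^{k_1}\ldots\psi_n^{k_n}\psi_{n+1}^2\ldots\psi_{n+l_0}^2\,.
\end{equation}

Let $\cG$ be a stable signed graph of real genus~$g$ with $m$~edges, $K$~real legs,
and no ordinary legs.
Expand the edge insertions into monomials; their coefficients are holomorphic in~$w$.
In any resulting term, define the \textsf{excess} of a vertex~$\mathsf v$ to be the order of its bracket minus
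$5-5h_{\mathsf v}-2n_{\mathsf v}$. We claim that the excess is
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item nonnegative;
\item at least~1 if $\mathsf v$ has a real leg;
\item at least~2 if $\mathsf v$ has a real leg and $(h_{\mathsf v},n_{\mathsf v})\neq(0,3)$.
\end{enumerate}
If the label of~$\mathsf v$ is~2, then its bracket is holomorphic and the excess is at least
$5h_{\mathsf v}+2n_{\mathsf v}-5$.
This number is~1 for $(0,3)$ and is at least~2 otherwise.
Suppose the label is~1. Then (a) was shown above and (b) follows from $C_0^{(1)}=O(w)$.
For~(c), decompose the insertion on one real leg as in~\eqref{Cexp_e}.
By~\eqref{string_e}, the first term removes this leg and thus raises the bound on the order by~2.
The remaining terms are $O(w)z+O(z^2)$ and raise it by~2 as well.

With $\sigma$ denoting the total excess, the order of the term is at least
$$\sum_{\mathsf v}(5-5h_{\mathsf v}-2n_{\mathsf v})+\sigma
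=5-5h(\cG)+m-2K+\sigma=\frac52(1-g)+\Big(m+\frac K2+\sigma\Big).$$

Suppose $g=2h+1\ge3$, and so $K$ is even.
If $K\ge2$, then $m+K/2+\sigma\ge2$ by~(b).
If $K=0$, then $\cG$ contains a cycle with an odd number of negative edges, and so $m\ge1$.
The value $m+K/2+\sigma=1$ can thus occur only for a single genus~$h$ vertex labeled by~1
with a negative loop carrying $V^-_{11}(0,0)$.
By~\eqref{frame_e}, \eqref{lead_e}, and~\eqref{Y_e}, this term is
$$\frac{(-1)^h}{2}V^-_{11}(0,0)\,\lr{1,1}_h^y
\approx\frac{(-1)^{h+1}}{8u}\,a_h\frac{(-y_1)^{3h-1}}{y_0^{5h-1}}
\approx(-1)^{h+1}\frac{a_h}{32}\,w\,Y^h.$$

Suppose $g=2h\ge4$, and so $K$ is odd.
If $K\ge3$, then $m+\sigma\ge2$ by~(b) and~(c),
because a single $(0,3)$-vertex with three real legs has real genus~2.
If $K=1$ and the real leg is at a $(0,3)$-vertex, then $m\ge2$ because $h(\cG)=h\ge2$;
thus, $m+\sigma\ge3$.
If $K=1$ and the real leg is at any other vertex, then $m+\sigma\ge3$ by~(c) unless $m=0$.
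A single vertex labeled by~2 has excess at least $5h-3$.
Therefore, $m+K/2+\sigma\ge7/2$ for all graphs except for the single genus~$h$ vertex
labeled by~1 with one real leg.
Their total contribution is $O(w^{6-5h})$.

Let $q_h=\frac1{(3h-3)!}\int_{\ov\cM_{h,3h-3}}\psi_1^2\ldots\psi_{3h-3}^2$.
By the string and dilaton equations, $a_h=(5h-5)(5h-3)q_h$.
By~\eqref{string_e}, \eqref{lead_e}, and the dilaton equation,
$$\lr{y}_h^y=0,\qquad y_0\lr{z}_h^y\approx(5h-5)q_hY^{h-1},\qquad
y_1\lr{z^2}_h^y\approx-(3h-3)q_hY^{h-1}.$$
The other terms in~\eqref{Cexp_e} contribute $O(w^{6-5h})$.
The weight of the remaining graph is thus
$$(-1)^{h-1}\lr{C^{(1)}}_h^y\approx(-1)^h\frac{\zeta}{2u^2}\big((5h-5)-3(3h-3)\big)q_hY^{h-1}
\approx(-1)^h\frac{\sqrt{G_0}}{2v_0}(h-1)q_hY^{h-1}.$$
This gives the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{main_thm}}
\label{mainpf_subs}

The first statement is part of Proposition~\ref{disk_prp}.
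Let $F=\sum F_dx^{d/2}$ be one of the series $\theta^n\Omega_g$ with $g+n\ge2$.
Either $F$ or $F/\sqrt x$ is a power series in~$x$.
By the beginning of Section~\ref{high_subs} and~\eqref{local_e}, this power series extends holomorphically
over a neighborhood of $D-\{x_0\}$ and is meromorphic in $\sqrt{1-x/x_0}$ near~$x_0$.
Suppose
$$F=c'+c\,w^{-m}+O(w^{1-m})$$
for some $c,c'\in\C$ and $m\in\Z^+\cup\{-1\}$ with $c\neq0$.
By~\eqref{local_e} and the transfer theorem of Flajolet and Odlyzko \cite[Chapter~VI]{FS},
\begin{equation}\label{transfer_e}
F_d=\frac{2c}{\beta^{m/2}\,\Gamma(m/2)}\,x_0^{-d/2}\,d^{m/2-1}\big(1+O(d^{-1/2})\big)
\qquad\hbox{for}~d-g\not\in2\Z.
\end{equation}

For $g\ge3$, the required expansion is provided by Proposition~\ref{pole_prp},
with $m=5h-1$ if $g=2h+1$ and $m=5h-5$ if $g=2h$.
For $g\le2$, Theorem~\ref{low_thm}, \eqref{ODE_e}, and~\eqref{local_e} give
\begin{gather*}
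\theta^2\Omega_0=\frac{\sqrt G}{2v}=\frac{\sqrt{G_0}}{2v_0}+\frac{\sqrt{G_0}}{4v_0}\,w+O(w^2),
\qquad \theta\Omega_1=-\frac{\beta}{128\,w}+O(1),\\
\Omega_2=\frac{96+5G-48w+7w^2-7v}{96\,v\sqrt G}
=\Omega_2(x_0)+\frac{5\sqrt{G_0}}{192\,v_0}\,w+O(w^2).
\end{gather*}
Since $\theta$ multiplies the coefficient of~$x^{d/2}$ by~$d/2$,
\eqref{transfer_e} yields the stated asymptotics for~$\GW_{g,d}$ in all cases.

Inverting~\eqref{GWvsE_e} expresses $\E_{g,d}-\GW_{g,d}$ as a linear combination of the numbers
$\GW_{g-2j,d}$ with $j\ge1$.
The $j$-th coefficient is a polynomial in~$d$ of degree at most~$j$.
Since $\nu_g-\nu_{g-2}\ge2$ for all $g\ge2$, it follows that
$\E_{g,d}=\GW_{g,d}(1+O(d^{-1}))$.

\subsection{Proof of Corollary~\ref{main_crl}}
\label{alg_subs}

The transfer theorem applied to $\theta^2A=2-w$ shows that $N_d/(2d)!$ is asymptotic to
a positive multiple of $x_0^{-d}d^{-7/2}$.
The first statement of the corollary now follows from Theorem~\ref{main_thm} and Stirling's formula.

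Suppose $g\le23$ and $d\ge2g+1$.
The configurations of $d$~conjugate pairs are Zariski dense in~$(\P^3)^{2d}$,
and so we can assume that the $2d$~points are in general position.
Let $f\!:\Sigma\longrightarrow\P^3$ be the normalization of an irreducible curve of genus $h\le g$ and
degree $k\le d$ which passes through $m\ge2k$ of them, at $z_1,\ldots,z_m\in\Sigma$.
Let $\mathcal N$ be the quotient of its normal sheaf by the torsion.
By Sard's theorem applied to the smooth strata of the space of such maps,
the evaluation $H^0(\mathcal N)\longrightarrow\bigoplus\mathcal N_{z_s}$ is onto.

If $H^1(\mathcal N)\neq0$, then $\mathcal N$ surjects onto a nonzero subsheaf~$M$ of
the canonical bundle of~$\Sigma$.
The evaluation $H^0(M)\longrightarrow\bigoplus M_{z_s}$ is then also onto, and so $2k\le m\le h$.
In particular, $h\ge2$, $k\ge4$, and $m\ge8$; the curve is thus not planar.
Castelnuovo's bound $h\le(k-2)^2/4$ now forces $k\ge12$ and $h\ge24$, contrary to the assumption.
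Thus, $H^1(\mathcal N)=0$ and $2m\le\chi(\mathcal N)\le4k$.
The last inequality is strict unless $f$ is an immersion.
We conclude that $m=2k$, $f$ is an immersion, and the evaluation is an isomorphism.
Such curves are therefore regular solutions of the constrained problem and are finite in number.

It follows that the irreducible components of the image of a genus~$g$ degree~$d$ stable map
through all $2d$~points partition these points and are covered with multiplicity~1.
Curves determined by disjoint subsets of the points are disjoint,
because either subset can be moved by a generic projective transformation.
The image is thus irreducible.
Since $d\ge2h+1$, the space of degree~$d$ maps from smooth genus~$h$ curves is irreducible
of dimension~$4d$, and its generic element is an embedding.
The image is therefore smooth.

Now approximate the standard complex structure by generic almost complex structures~$J_r$
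as in \cite[Theorem~1.1]{NZ} and the given configuration by configurations generic for~$J_r$.
For each~$r$, there are at least $|\E_{g,d}|$ embedded real $J_r$-holomorphic curves of genus~$g$
and degree~$d$ through the $r$-th configuration.
By Gromov compactness and the previous paragraph, every sequence of these curves has a subsequence converging
with multiplicity~1 to a smooth real algebraic curve through the given points.
By Allard's regularity theorem~\cite{All}, the convergence is~$C^1$, and so the limit has genus~$g$.
Since the limit is regular, at most one of the $J_r$-holomorphic curves lies near it for large~$r$.
This establishes the second statement.

\end{document}
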